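\documentclass[paper=a4,fontsize=11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LTL}{\mathsf{LTL}}
\newcommand{\SO}{\mathsf{SO}_{\leq 3}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\sneg}{{\sim}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\LR}{\Leftrightarrow}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fm}[1]{\mathsf{#1}}
\newcommand{\qe}[1]{\exists^{1}_{#1}}
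\newcommand{\qa}[1]{\forall^{1}_{#1}}
\newcommand{\qee}[1]{\exists^{\subseteq}_{#1}}

\title{On the Hardness of Team Semantics for LTL at Temporal Depth One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Team semantics evaluates a formula of linear temporal logic (LTL) on a whole set
of traces, and so turns LTL into a language for hyperproperties. L\"uck showed
that, with synchronous temporal operators and Boolean negation, its model
checking, satisfiability and finite satisfiability problems are equivalent to
third-order arithmetic, and that their countable variants are equivalent to
second-order arithmetic.

We give a short proof of these results. All lower bounds come from a single
reduction, which simulates second-order logic over a bare set. The reduction
needs no modality besides $\F$ and never nests it. Hence satisfiability attains
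its full complexity at temporal depth one, which answers a question of L\"uck.
\end{abstract}

\section{Introduction}

A formula of linear temporal logic (LTL)~\cite{Pnueli} describes the executions
of a system one at a time. Many requirements, in particular those on the flow of
information, instead relate several executions to each other. Clarkson and
Schneider~\cite{CS} call such requirements \emph{hyperproperties}. One way to
express them is to add trace quantifiers to LTL, as in HyperLTL~\cite{CFKMRS}.

Another way is \emph{team semantics}, which is best known from dependence
logic~\cite{Vaa} and was carried over to LTL by Krebs et al.~\cite{KMVZ}. Here a
formula is evaluated on a set of traces, called a team. Disjunction divides the
team, and in the \emph{synchronous} semantics the temporal operators advance all
traces by the same amount. Adding the Boolean negation $\sneg$ gives the logic
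$\LTL(\sneg)$.

\smallskip

Model checking and satisfiability of classical LTL are
$\mathbf{PSPACE}$-complete~\cite{SC}. For $\LTL(\sneg)$, L\"uck~\cite{Luck}
proved that both are equivalent to truth in third-order arithmetic. His proof
first reduces arithmetic to model checking, with positions in time acting as
numbers. It then reduces model checking to satisfiability by defining the team
of all traces and filtering out those of the given structure. To do this with
$\F$ as the only modality, it develops a theory of stutter-equivalence for teams
and uses auxiliary traces to imitate $\X$. Countable and finitely generated
teams each call for a further modification. The resulting formulas have temporal
depth two, and the complexity of satisfiability at depth one is left
open~\cite[Section~7]{Luck}.

Later, Kontinen and Sandstr\"om~\cite{KS} embedded $\LTL(\sneg)$ into
second-order logic over traces, and used L\"uck's lower bounds to classify the
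logics in between. Virtema et al.~\cite{VHFKY} found undecidability in weaker
extensions of LTL with team semantics. Frenkel, Regaud and Zimmermann~\cite{FRZ}
showed that second-order HyperLTL is equivalent to third-order arithmetic as
well.

\smallskip

\textbf{Contributions.}
We reprove both main theorems of~\cite{Luck}, with temporal depth one
throughout. Below, $\mathbf{\Delta^3_0}$ and $\mathbf{\Delta^2_0}$ are the sets
of true sentences of third-order and second-order arithmetic.

\begin{theorem}\label{thm:main}
For $\LTL(\sneg)$, each of model checking, satisfiability and finite
satisfiability is logspace-equivalent to $\mathbf{\Delta^3_0}$, while countable
satisfiability is logspace-equivalent to $\mathbf{\Delta^2_0}$. All four lower
bounds hold for formulas of temporal depth one whose only temporal operator
is~$\F$.
\end{theorem}

\begin{theorem}\label{thm:restricted}
Let $\calC$ consist of the ultimately periodic traces, or of the ultimately
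constant traces. For $\LTL(\sneg)$, the $\calC$-restricted versions of model
checking, satisfiability and finite satisfiability are logspace-equivalent to
$\mathbf{\Delta^2_0}$. The lower bounds hold for the same fragment as in
Theorem~\ref{thm:main}.
\end{theorem}

The simplification comes from ignoring the order of time. We use a set of
positions only as the name of an element, and we only ever test two names for
equality. This suffices to run second-order logic on whichever set $D$ of names
a team contains. We do not have to control what $D$ is, because a second-order
sentence can demand for itself that $D$ contains a copy of the standard model of
arithmetic. Hence a false arithmetic sentence gives a formula with no model at
all, while a true one gives a formula that holds in an explicit Kripke
structure. This settles model checking and all variants of satisfiability
together. We need no stutter-equivalence, no formula defining the team of all
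traces, and no formula describing a structure.

Several ingredients are borrowed. Reserving a part of the team for each
variable, shrinking that part with subteam quantifiers, and comparing traces
synchronously are L\"uck's techniques~\cite{LuckMTL,Luck}. The coding of traces
in the upper bounds is also his. The passage from arithmetic to pure
second-order logic is classical, and goes back to Dedekind~\cite{Dedekind},
Hintikka~\cite{Hintikka} and Montague~\cite{Montague}. One formula also serves
for both satisfiability and finite-state satisfiability in~\cite{FRZ}, for a
logic with built-in quantifiers over arbitrary sets of traces. The new step here
is to let the team supply an arbitrary domain, subject only to a condition of
depth one (Lemma~\ref{lem:init}). Apart from Dedekind's categoricity theorem, we
prove what we use.

Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:so} turns
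arithmetic into second-order logic, and Section~\ref{sec:lower} turns
second-order logic into $\LTL(\sneg)$.

\section{Preliminaries}

\paragraph{Basic notions}
We write $\N=\{0,1,\ldots\}$ and $[k]=\{1,\ldots,k\}$, and $\wp M$ for the set
of subsets of $M$. Finite sets count as countable. Definitions and notation for
$\LTL(\sneg)$ agree with~\cite{Luck}.

\paragraph{Computational complexity}
Reductions are many-one and use logarithmic space; they are closed under
composition. Our inductive translations replace each connective by a template
that contains each immediate subformula once, and they name new variables by
positions in the input. Such a translation runs in logarithmic space, since the
syntax tree can be navigated by counting parentheses.

\paragraph{Linear Temporal Logic}
Over the propositions $\AP=\{p_0,p_1,\ldots\}$, formulas of $\LTL(\sneg)$ are
built with $\neg,\sneg,\land,\lor$ and the temporal operators $\X,\F,\G,\U,\R$.
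The \emph{temporal depth} of a formula is the maximal number of nested temporal
operators. The fragment $\LTL_1(\sneg,\F)$ allows depth at most one and no
temporal operator other than $\F$.

\paragraph{Traces}
A \emph{trace} is a sequence $t=t(0)t(1)\cdots$ of \emph{labels}
$t(n)\subseteq\AP$, and $t^n$ is its suffix from position $n$ on. It is
\emph{ultimately periodic} if for some $d\geq1$ we have $t(n)=t(n+d)$ for all
large $n$, and \emph{ultimately constant} if $d=1$ works.

\paragraph{Kripke structures}
A \emph{structure} $\calK=(W,R,\eta,r)$ has a set $W$ of states, an edge
relation $R$ in which every state has a successor, a labeling
$\eta\colon W\to\wp\AP$ and a root $r\in W$. The set $T(\calK)$ consists of the
traces $\eta(w_0)\eta(w_1)\cdots$ of the infinite paths with $w_0=r$. A
structure given as an input is finite, and its edges and labels are listed
explicitly.

\subsection{Team semantics with negation}

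A \emph{team} is any set $T$ of traces, and $T^n:=\{t^n\mid t\in T\}$. The
synchronous semantics is:
\begin{alignat*}{2}
 &T\vDash p &&\;\LR\; p\in t(0)\text{ for all }t\in T,\\
 &T\vDash\neg\phi &&\;\LR\; \{t\}\nvDash\phi\text{ for all }t\in T,\\
 &T\vDash\sneg\phi &&\;\LR\; T\nvDash\phi,\\
 &T\vDash\phi\land\psi &&\;\LR\; T\vDash\phi\text{ and }T\vDash\psi,\\
 &T\vDash\phi\lor\psi &&\;\LR\; T=S\cup S'\text{ for some }S\vDash\phi
      \text{ and }S'\vDash\psi,\\
 &T\vDash\X\phi &&\;\LR\; T^1\vDash\phi,\\
 &T\vDash\F\phi &&\;\LR\; T^n\vDash\phi\text{ for some }n,\\
 &T\vDash\phi\U\psi &&\;\LR\; \text{for some $n$, }T^n\vDash\psi
      \text{ and }T^m\vDash\phi\text{ for all }m<n.
\end{alignat*}
The other two operators are the duals $\G\phi\equiv\sneg\F\sneg\phi$ and
$\phi\R\psi\equiv\sneg(\sneg\phi\U\sneg\psi)$. Every team satisfies
$\top:=p_0\lor\neg p_0$. Therefore $\F\phi\equiv\top\U\phi$, and $\top\lor\phi$
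holds in $T$ exactly if $\phi$ holds in some subteam of $T$.

\subsection{Decision problems}

\emph{Model checking} asks whether $T(\calK)\vDash\phi$ for given $\calK$ and
$\phi$. \emph{Satisfiability} asks whether $T\vDash\phi$ for some team $T$.
\emph{Countable satisfiability} requires $T$ to be countable, and \emph{finite
satisfiability} requires $T=T(\calK)$ for a finite structure $\calK$. For a
class $\calC$ of traces, the \emph{$\calC$-restricted} version of a problem
evaluates $\phi$ on the intersection of the team with $\calC$.

\section{From LTL($\sneg$) to third-order arithmetic}\label{sec:upper}

Second-order arithmetic $\Delta^2_0$ has the vocabulary $(+,\times,0,1,=,\leq)$
and variables for numbers and for relations and functions on $\N$. Third-order
arithmetic $\Delta^3_0$ also has variables $\fraka$ of each type
$(n_1,\ldots,n_k)$. They range over the subsets of
$\wp(\N^{n_1})\times\cdots\times\wp(\N^{n_k})$ and occur in atoms
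$\fraka(A_1,\ldots,A_k)$, where the $A_i$ are relation variables. We take
$\neg,\land,\exists$ as primitive. The numeral $\underline{k}$ is a short term
for $k$, obtained from its binary expansion by Horner's rule.

One translation covers the countable and the uncountable cases. Consider a
family $(t_i)_{i\in I}$ of traces, with repetitions allowed, and let $H(i,n,k)$
mean that $p_k\in t_i(n)$. A set $J\subseteq I$ describes the team
$T_J:=\{t_i\mid i\in J\}$. We keep the family fixed and carry along $J$ and the
current time $n$. After rewriting $\F$, $\G$ and $\R$ in terms of $\U$, put
\begin{align*}
 \rho_{J,n}(p_k)&:=\forall i\in J\;H(i,n,\underline{k}),\\
 \rho_{J,n}(\neg\phi)&:=\forall i\in J\;\exists J'\,
    \big(J'=\{i\}\land\neg\rho_{J',n}(\phi)\big),\\
 \rho_{J,n}(\sneg\phi)&:=\neg\rho_{J,n}(\phi),\\
 \rho_{J,n}(\phi\land\psi)&:=\rho_{J,n}(\phi)\land\rho_{J,n}(\psi),\\
 \rho_{J,n}(\phi\lor\psi)&:=\exists J'\,\exists J''\,
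    \big(J=J'\cup J''\land\rho_{J',n}(\phi)\land\rho_{J'',n}(\psi)\big),\\
 \rho_{J,n}(\X\phi)&:=\exists m\,\big(m=n+1\land\rho_{J,m}(\phi)\big),\\
 \rho_{J,n}(\phi\U\psi)&:=\exists m\geq n\,\big(\rho_{J,m}(\psi)\land
    \forall\ell\,(n\leq\ell<m\to\rho_{J,\ell}(\phi))\big).
\end{align*}

\begin{lemma}\label{lem:rho}
$(T_J)^n\vDash\phi$ if and only if $\rho_{J,n}(\phi)$ is true.
\end{lemma}
\begin{proof}
We use induction on $\phi$. All clauses except that for $\lor$ restate the
semantics. If $J=J'\cup J''$, then $(T_J)^n=(T_{J'})^n\cup(T_{J''})^n$.
Conversely, every decomposition $(T_J)^n=S\cup S'$ arises in this way, from
$J':=\{i\in J\mid t_i^n\in S\}$ and $J'':=\{i\in J\mid t_i^n\in S'\}$.
\end{proof}

In particular, erasing from all traces the propositions that do not occur in
$\phi$ leaves the truth of $\phi$ unchanged.

A relation $B\subseteq\N^2$ codes the trace $t_B$ with
$t_B(n):=\{p_k\mid B(n,k)\}$. If $\calK$ has the states $0,\ldots,m$, and
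$L(w,k)$ means $p_k\in\eta(w)$, then $t_B\in T(\calK)$ is expressed by
\[
 \fm{gen}(B):=\exists\pi\,\Big(\pi(0)=r\land\forall n\,\big(R(\pi(n),\pi(n+1))
 \land\forall k\,(B(n,k)\leftrightarrow L(\pi(n),k))\big)\Big).
\]
We use $\fm{gen}$ in two ways. To \emph{insert} a given structure, we replace
$r$ by a numeral, and $R$ and $L$ by disjunctions that list their pairs. To
\emph{guess} a finite structure, we quantify $m,r,R,L$ existentially at the
front of the sentence, and require that $r\leq m$, that
$R\subseteq\{0,\ldots,m\}^2$, and that every state has a successor.

\subsection{The uncountable cases}

\begin{theorem}\label{thm:upper3}
Model checking, satisfiability and finite satisfiability of $\LTL(\sneg)$ reduce
to $\mathbf{\Delta^3_0}$.
\end{theorem}
\begin{proof}
Take the family of all traces $t_B$, indexed by $B\subseteq\N^2$. Then
$H(B,n,k)$ is the atom $B(n,k)$, equality of indices is definable, and sets of
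indices are third-order variables of type $(2)$. By Lemma~\ref{lem:rho},
satisfiability of $\phi$ is expressed by $\exists J\,\rho_{J,0}(\phi)$, and
$T(\calK)\vDash\phi$ by
\[
 \exists J\,\big(\forall B\,(J(B)\leftrightarrow\fm{gen}(B))
 \land\rho_{J,0}(\phi)\big).
\]
Insert $\calK$ for model checking, and guess it for finite satisfiability.
\end{proof}

\subsection{The countable cases}

\begin{theorem}\label{thm:upper2}
Countable satisfiability of $\LTL(\sneg)$ and the three problems of
Theorem~\ref{thm:restricted} reduce to $\mathbf{\Delta^2_0}$.
\end{theorem}
\begin{proof}
Take $I=\N$ and treat $H$ as a ternary relation variable. Then
$\rho_{J,0}(\phi)$ is in $\Delta^2_0$, and the teams $T_J$ described by pairs
$(H,J)$ are exactly the countable ones. So
$\exists H\exists J\,\rho_{J,0}(\phi)$ expresses countable satisfiability. The
formulas
\begin{align*}
 \fm{mem}(B)&:=\exists i\in J\;\forall n\,\forall k\,
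    (B(n,k)\leftrightarrow H(i,n,k)),\\
 \fm{per}(B)&:=\exists c\;\exists d\geq1\;\forall n\geq c\;\forall k\,
    (B(n,k)\leftrightarrow B(n+d,k))
\end{align*}
say that $t_B\in T_J$ and that $t_B\in\calC$, where we fix $d=1$ in the
ultimately constant case.

Over finitely many labels there are only countably many traces in $\calC$.
Erasing the propositions absent from $\phi$ keeps a trace in $\calC$. Thus, if
$\phi$ holds in a subset of $\calC$, then it holds in a countable one, and
$\calC$-restricted satisfiability is expressed by
\[
 \exists H\exists J\,\big(\forall B\,(\fm{mem}(B)\to\fm{per}(B))
 \land\rho_{J,0}(\phi)\big).
\]
For finite $\calK$ the team $T(\calK)\cap\calC$ is countable as well, so it
satisfies $\phi$ if and only if
\[
 \exists H\exists J\,\big(\forall B\,(\fm{mem}(B)\leftrightarrow
 (\fm{gen}(B)\land\fm{per}(B)))\land\rho_{J,0}(\phi)\big).
\]
Inserting or guessing $\calK$ gives the two remaining reductions.
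\end{proof}

\section{From third-order arithmetic to second-order logic}\label{sec:so}

This section collects two classical facts in the form we need. Let $\SO$ be
second-order logic without non-logical symbols, with individual variables and
with relation variables of arity one, two or three. Its atoms are $x=y$ and
$P(x_1,\ldots,x_k)$, and its connectives are $\neg,\land,\exists$. A sentence is
evaluated in a bare set $D$, which we allow to be empty. Relation variables
range over all relations on $D$.

\begin{lemma}\label{lem:monadic}
A sentence of $\Delta^3_0$ can be converted in logarithmic space into an
equivalent one whose variables range over numbers, sets of numbers and sets of
sets of numbers, and whose atoms have the forms $x=y$, $x+y=z$, $x\times y=z$,
$A(x)$ and $\fraka(A)$. Sentences of $\Delta^2_0$ remain in $\Delta^2_0$.
\end{lemma}
\begin{proof}
Represent functions by their graphs, restricting their quantifiers accordingly.
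Cantor's pairing function, given by $2z=(x+y)(x+y+1)+2y$, yields by iteration
bijections $\langle\cdot\rangle\colon\N^n\to\N$. So each relation variable can
be made a set variable by reading $A(x_1,\ldots,x_n)$ as
$A(\langle x_1,\ldots,x_n\rangle)$. Likewise, $k$-tuples of sets correspond
bijectively to sets by interleaving. So each third-order variable can be made
unary by reading $\fraka(A_1,\ldots,A_k)$ as
\[
 \exists A\,\Big(\fraka(A)\land\forall x\bigwedge_{i\in[k]}
 \big(A(\underline{k}\times x+\underline{i-1})\leftrightarrow A_i(x)\big)\Big).
\]
Finally, within each atom, name all subterms and intermediate pairs by new
existentially quantified variables, and define $0$, $1$ and $\leq$ from $+$ and
$\times$. Every step rewrites one quantifier or atom at a time.
\end{proof}

Let $\fm{Peano}(N,\mathit{Add},\mathit{Mul})\in\SO$ state the following. The
ternary relations $\mathit{Add}$ and $\mathit{Mul}$, restricted to the set $N$,
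are graphs of operations $+$ and $\times$ on $N$. There are $0,1\in N$ such that
the map $x\mapsto x+1$ is injective and omits $0$, and no proper subset of $N$
contains $0$ and is closed under this map. Moreover, $x+0=x$, $x+(y+1)=(x+y)+1$,
$x\times0=0$ and $x\times(y+1)=x\times y+x$ for all $x,y\in N$. By Dedekind's
theorem~\cite{Dedekind}, this formula holds if and only if $(N,+,\times)$ is
isomorphic to $(\N,+,\times)$.

\begin{lemma}\label{lem:so}
From a sentence $\phi\in\Delta^3_0$ one can compute in logarithmic space a
sentence $\theta\in\SO$ with these properties.
\begin{enumerate}
 \item If $\theta$ holds in some set, then $\N\vDash\phi$.
 \item If $\N\vDash\phi$, then $\theta$ holds in the sets of cardinality
       $2^{\aleph_0}$.
 \item If $\N\vDash\phi$ and $\phi\in\Delta^2_0$, then $\theta$ holds in the
       sets of cardinality $\aleph_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
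Let $\phi$ be as in Lemma~\ref{lem:monadic}. With a binary relation variable
$E$, define
\[
 \fm{code}(d,A):=\forall x\,\big(N(x)\to(E(d,x)\leftrightarrow A(x))\big),
 \qquad
 \fm{Cover}:=\forall A\,\exists d\;\fm{code}(d,A).
\]
Obtain $\phi^N$ from $\phi$ as follows. Relativize the number quantifiers to
$N$, and write $\mathit{Add}$ and $\mathit{Mul}$ for the graphs of $+$ and
$\times$. Regard each third-order variable $\fraka$ as a unary relation
variable, and replace $\fraka(A)$ by
$\exists d\,(\fraka(d)\land\fm{code}(d,A))$. Then let
\[
 \theta:=\exists N\,\exists\mathit{Add}\,\exists\mathit{Mul}\,\exists E\,
 (\fm{Peano}\land\fm{Cover}\land\phi^N),
\]
leaving out $\fm{Cover}$ if $\phi\in\Delta^2_0$.

Suppose that the conjuncts preceding $\phi^N$ hold in $D$, and identify $N$ with
$\N$. Put $E_d:=\{x\in N\mid E(d,x)\}$. Let a value $A\subseteq D$ of a set
variable stand for $A\cap N$, and let a value $\fraka\subseteq D$ stand for
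$\{E_d\mid d\in\fraka\}$. Under this reading, each translated atom means the
same as the original one. Every set of numbers is represented. If $\fm{Cover}$
is present, then every set of numbers is some $E_d$, and so every set of sets of
numbers is represented too. By induction on subformulas, $\phi^N$ holds if and
only if $\N\vDash\phi$. This proves~1. Claims 2 and~3 follow because
$\fm{Peano}$ can be satisfied in every infinite set, and $\fm{Cover}$ along with
it in every set of cardinality $2^{\aleph_0}$.
\end{proof}

\section{From second-order logic to model checking and satisfiability}
\label{sec:lower}

Fix a sentence $\theta\in\SO$, renamed so that no variable is quantified twice.
Let $V$ consist of its variables and three further individual variables. We
treat both kinds of variables alike. An individual variable has arity one, its
value $d$ is regarded as the relation $\{d\}$, and $x=y$ is written $x(y)$.
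Every atom then has the form $v(y_1,\ldots,y_k)$, where $v\in V$ has arity
$\ar(v)=k\leq3$ and the $y_i$ are individual variables.

\subsection{Representing relations in teams}

Give each $v\in V$ its own propositions $p_{v,1},\ldots,p_{v,\ar(v)}$. For a
trace $t$ and a proposition $p$, let $t[p]:=\{n\mid p\in t(n)\}$.

\begin{definition}[Scopes and values]
Let $T$ be a team and let $v\in V$ have arity $k$. The \emph{scope} and the
\emph{value} of $v$ in $T$ are
\begin{align*}
 T_v&:=\{t\in T\mid t[p_{v,i}]\neq\emptyset\text{ for some }i\in[k]\},\\
 \val_T(v)&:=\{(t[p_{v,1}],\ldots,t[p_{v,k}])\mid t\in T_v\}.
\end{align*}
The team is \emph{separated} if the scopes of distinct variables are disjoint.
For $S\subseteq T_v$, the team $T\langle v,S\rangle:=(T\setminus T_v)\cup S$
results from \emph{shrinking} the scope of $v$ to $S$.
\end{definition}

So the value of $v$ is a $k$-ary relation on $\wp\N$. For example, the trace
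$\emptyset\{p_{v,1}\}\emptyset\{p_{v,2}\}\emptyset^\omega$ puts the pair
$(\{1\},\{3\})$ into the value of a binary $v$. The definition immediately gives
the following.
\begin{quote}
$(\star)$ In a separated team, shrinking the scope of $v$ preserves separation
and all other scopes and values. The possible new values of $v$ are exactly the
subsets of $\val_T(v)$. For shrinking to one trace, they are exactly the
one-element subsets.
\end{quote}

We now define formulas that shrink scopes and compare values. The quantifiers
are those of~\cite{LuckMTL}. For $v$ of arity $k$ and individual variables
$\bar y=(y_1,\ldots,y_k)$, let
\begin{align*}
 \fm{no}_v&:=\textstyle\bigwedge_{i\in[k]}\neg\F p_{v,i},\\
 \qee{v}\psi&:=\neg\fm{no}_v\lor\psi,\\
 \qe{v}\psi&:=\qee{v}\big(\sneg\fm{no}_v\land
     \sneg\qee{v}(\sneg\fm{no}_v\land\sneg\psi)\big),
     \qquad \qa{v}\psi:=\sneg\qe{v}\sneg\psi,\\
 \fm{eq}(p,q)&:=\sneg\F(\neg p\land\sneg\neg q)\land
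     \sneg\F(\neg q\land\sneg\neg p),\\
 \fm{match}(v,\bar y)&:=\textstyle\bigwedge_{i\in[k]}\fm{eq}(p_{v,i},p_{y_i,1}).
\end{align*}
Temporal operators will occur only inside $\fm{no}_v$ and $\fm{eq}(p,q)$, so all
formulas of this section belong to $\LTL_1(\sneg,\F)$.

\begin{lemma}\label{lem:tools}
The following holds in every team $T$.
\begin{enumerate}
 \item $T\vDash\fm{no}_v$ iff $T_v=\emptyset$.
 \item $T\vDash\qee{v}\psi$ iff $T\langle v,S\rangle\vDash\psi$ for some
       $S\subseteq T_v$.
 \item $T\vDash\qe{v}\psi$ iff $T\langle v,\{t\}\rangle\vDash\psi$ for some
       $t\in T_v$.
 \item If $\val_T(v)=\{(d_1,\ldots,d_k)\}$ and $\val_T(y_i)=\{e_i\}$ for all
       $i$, then $T\vDash\fm{match}(v,\bar y)$ iff $d_i=e_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.: The formula $\neg\F p$ says that $p$ occurs on no trace of the team.

2.: By 1, the subteams of $T$ that satisfy $\neg\fm{no}_v$ are the subsets of
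$T_v$. Hence $\neg\fm{no}_v\lor\psi$ holds iff $\psi$ holds in a subteam that
includes $T\setminus T_v$.

3.: By 1 and 2, the formula asks for a non-empty $S\subseteq T_v$ such that
$T\langle v,S'\rangle\vDash\psi$ for all non-empty $S'\subseteq S$. Given such
an $S$, any $t\in S$ is a witness. Given a witness $t$, take $S=\{t\}$.

4.: Let $T[p]:=\bigcup_{t\in T}t[p]$. Then $T^n\vDash\neg p$ iff $n\notin T[p]$,
so $\fm{eq}(p,q)$ says that $T[p]=T[q]$. The propositions of a variable occur
only within its scope. Therefore $T[p_{v,i}]=d_i$ and $T[p_{y_i,1}]=e_i$.
\end{proof}

Before a variable is quantified, its value should be the full relation on the
domain. This is the only requirement, besides separation, that we impose on a
team.

\begin{definition}[Full teams]
Let $D\subseteq\wp\N$. A team $T$ is \emph{full over $D$} if it is separated and
$\val_T(v)=D^{\ar(v)}$ for all $v\in V$.
\end{definition}

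To express this, let
\begin{align*}
 \fm{prod}(v,\bar y)&:=
   \big(\qa{y_1}\cdots\qa{y_k}\,\qe{v}\,\fm{match}(v,\bar y)\big)\land
   \big(\qa{v}\,\qe{y_1}\cdots\qe{y_k}\,\fm{match}(v,\bar y)\big),\\
 \fm{full}&:=\bigwedge_{u\neq v}(\fm{no}_u\lor\fm{no}_v)\;\land\;
   \bigwedge_{v,\bar y}\fm{prod}(v,\bar y).
\end{align*}
Here $u$ and $v$ range over $V$, and $\bar y$ ranges over the tuples of $\ar(v)$
distinct individual variables from $V\setminus\{v\}$.

\begin{lemma}\label{lem:init}
$T\vDash\fm{full}$ if and only if $T$ is full over some $D\subseteq\wp\N$.
\end{lemma}
\begin{proof}
The formula $\fm{no}_u\lor\fm{no}_v$ says that $T$ is the union of a part that
avoids $T_u$ and a part that avoids $T_v$, that is, $T_u\cap T_v=\emptyset$. So
the first conjunction expresses separation. In a separated team, by $(\star)$
and Lemma~\ref{lem:tools}, the two halves of $\fm{prod}(v,\bar y)$ are the two
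inclusions in
\[
 \val_T(y_1)\times\cdots\times\val_T(y_k)=\val_T(v).
\]
For individual variables $v$, these equations say that all of them have the same
value $D$. For a relation variable $v$, they then say that $\val_T(v)=D^k$. A
tuple $\bar y$ is always available, since $V$ contains at least three individual
variables.
\end{proof}

\subsection{Translating second-order formulas}

With $x$ an individual variable and $P$ a relation variable, define
\begin{gather*}
 \tau(v(\bar y)):=\qe{v}\,\fm{match}(v,\bar y),\qquad
 \tau(\neg\alpha):=\sneg\tau(\alpha),\qquad
 \tau(\alpha\land\beta):=\tau(\alpha)\land\tau(\beta),\\
 \tau(\exists x\,\alpha):=\qe{x}\,\tau(\alpha),\qquad
 \tau(\exists P\,\alpha):=\qee{P}\,\tau(\alpha).
\end{gather*}

\begin{lemma}\label{lem:tau}
If $T$ is full over $D$, then $T\vDash\tau(\theta)$ if and only if $\theta$
holds in $D$.
\end{lemma}
\begin{proof}
We show a more general claim by induction on the subformulas $\alpha$ of
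$\theta$. Let $s$ be an assignment in $D$ to the free variables of $\alpha$. Let
$T$ be a separated team with $\val_T(v)=s(v)$ for all $v$ free in $\alpha$, and
$\val_T(v)=D^{\ar(v)}$ for all $v$ quantified in $\alpha$. Then
$T\vDash\tau(\alpha)$ iff $(D,s)\vDash\alpha$.
\begin{itemize}
 \item Let $\alpha=v(\bar y)$ and $s(y_i)=\{e_i\}$. By $(\star)$, the quantifier
 $\qe{v}$ selects an arbitrary tuple of $s(v)$ and leaves each $y_i$ with the
 value $\{e_i\}$. (If $y_i$ is $v$ itself, there is only one tuple to select.)
 By Lemma~\ref{lem:tools}, $\tau(\alpha)$ thus holds iff
 $(e_1,\ldots,e_k)\in s(v)$.
 \item For $\neg$ and $\land$, apply the induction hypothesis to the same team.
 \item Let $\alpha=\exists v\,\beta$, so that $\val_T(v)=D^{\ar(v)}$. By
 $(\star)$ and Lemma~\ref{lem:tools}, the translated quantifier gives $v$ an
 arbitrary one-element subset of $D$ if $v$ is an individual variable, and an
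 arbitrary subset of $D^{\ar(v)}$ otherwise. These are precisely the values over
 which $\exists v$ ranges. The team stays separated, no other value changes, and
 $v$ is not quantified in $\beta$. So the induction hypothesis applies to
 $\beta$ and each of the resulting teams.\qedhere
\end{itemize}
\end{proof}

\subsection{One reduction for all cases}

We map $\theta$ to the formula
\[
 \psi_\theta:=\top\lor\big(\fm{full}\land\tau(\theta)\big)
\]
and to the following structure $\calK_\theta$. Its states are the subsets of the
sets $\{p_{v,1},\ldots,p_{v,\ar(v)}\}$ for $v\in V$. Each state is its own
label, all pairs of states are edges, and the root is $\emptyset$. Since arities
are at most three, $\calK_\theta$ has at most $8|V|$ states and $\fm{full}$ has
$O(|V|^4)$ conjuncts. Both $\psi_\theta$ and $\calK_\theta$ are therefore
computable in logarithmic space.

\begin{theorem}\label{thm:reduction}
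For every sentence $\theta\in\SO$:
\begin{enumerate}
 \item If $\psi_\theta$ is satisfiable, then $\theta$ holds in some set.
 \item If $\theta$ holds in the sets of cardinality $2^{\aleph_0}$, then
       $T(\calK_\theta)\vDash\psi_\theta$.
 \item If $\theta$ holds in the sets of cardinality $\aleph_0$, then
       $T(\calK_\theta)\cap\calC\vDash\psi_\theta$ for every class $\calC$ that
       contains the ultimately constant traces.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:init} and~\ref{lem:tau}, a team satisfies $\psi_\theta$
exactly if it has a subteam that is full over a set in which $\theta$ holds.
This gives~1.

Now let $D$ be any set of non-empty subsets of $\N\setminus\{0\}$. For $v\in V$
and $\bar d\in D^{\ar(v)}$, define the trace $t_{v,\bar d}$ by
\[
 t_{v,\bar d}(n):=\{p_{v,i}\mid n\in d_i\}.
\]
It starts with $\emptyset$ and all its labels are states, so it belongs to
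$T(\calK_\theta)$. It lies in the scope of $v$ and in no other scope, and it
contributes the tuple $\bar d$. These traces therefore form a subteam of
$T(\calK_\theta)$ that is full over $D$. For~2, let $D$ contain all non-empty
subsets of $\N\setminus\{0\}$. For~3, let $D:=\{\{n\}\mid n\geq1\}$, which makes
every $t_{v,\bar d}$ ultimately constant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:restricted}]
The upper bounds are Theorems~\ref{thm:upper3} and~\ref{thm:upper2}. For the
lower bounds, take a sentence $\phi\in\Delta^3_0$, let $\theta$ be given by
Lemma~\ref{lem:so}, and write $\psi$ and $\calK$ for $\psi_\theta$ and
$\calK_\theta$. Recall that $\psi\in\LTL_1(\sneg,\F)$. We combine
Lemma~\ref{lem:so} with Theorem~\ref{thm:reduction}.

If $\phi$ is false, then no team satisfies $\psi$. So $\psi$, or the pair
$(\calK,\psi)$, is a negative instance of all seven problems.

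If $\phi$ is true, then $T(\calK)\vDash\psi$. We thus have a positive instance
of model checking, finite satisfiability and satisfiability, and
$\mathbf{\Delta^3_0}$ reduces to each of them.

If $\phi$ is true and belongs to $\Delta^2_0$, then
$T(\calK)\cap\calC\vDash\psi$ for both classes $\calC$ of
Theorem~\ref{thm:restricted}, and this team is countable. We thus have a
positive instance of the three $\calC$-restricted problems and of countable
satisfiability, and $\mathbf{\Delta^2_0}$ reduces to each of them.
\end{proof}

\section{Conclusion}

We derived all lower bounds of~\cite{Luck} from one simulation of second-order
logic in $\LTL_1(\sneg,\F)$. The third-order and second-order cases differ only
in how many names are available: continuum many in general, and countably many
on ultimately periodic traces. In both cases the order of time plays no role.

Temporal depth one is optimal. A formula without temporal operators depends only
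on the set of initial labels of the team, restricted to the finitely many
propositions it mentions, so its satisfiability and model checking problems are
decidable.

Our reduction uses new propositions for every variable. It therefore does not
address the fragments with a bounded number of propositions, which were also
proposed for study in~\cite{Luck}.

\end{document}
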